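\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\PSL}{\mathrm{PSL}(2,\IR)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The determinant formula for Hecke triangle groups]
{A short proof of the determinant formula for the Selberg zeta function of the Hecke triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Mayer, M\"uhlenbruch and Str\"omberg that the Selberg zeta function of the Hecke triangle group $G_q$, $q\ge3$, equals $\det(1-\cL_s)/\det(1-\cK_s)$. Here $\cL_s$ is the transfer operator of the Hurwitz--Nakada map and $\cK_s$ is that of one of its periodic orbits. We derive the correspondence between periodic orbits and closed geodesics, including its single exception, from the two relations of the group. The proof needs no Poincar\'e section, no dual expansions and no rewriting of continued fractions.
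\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the transfer operator approach to the Selberg zeta function
\begin{equation}\label{selberg}
Z_S(s)=\prod_{\gamma}\prod_{k=0}^\infty\bigl(1-e^{-(s+k)l(\gamma)}\bigr),\qquad \re s>1,
\end{equation}
of the Hecke triangle group $G_q$. Here $\gamma$ runs through the prime periodic orbits of the geodesic flow on the Hecke surface, and $l(\gamma)$ is the period. For the modular group $G_3$, Mayer \cite{Ma91} expressed $Z_S$ through the transfer operator of the Gau{\ss} map. For general $q$, Mayer, M\"uhlenbruch and Str\"omberg \cite{MMS} used the map $f$ which generates the continued fractions of Hurwitz \cite{Hu89} and Nakada \cite{Na95}. They showed that its transfer operator $\cL_s$ satisfies
\begin{equation}\label{formula}
Z_S(s)=\frac{\det(1-\cL_s)}{\det(1-\cK_s)},
\end{equation}
where $\cK_s$ belongs to one explicit periodic orbit of $f$.

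The difficult part of \eqref{formula} is a counting statement. Each $\gamma$ comes from exactly one periodic orbit of $f$, with the correct length, except for one $\gamma$ which comes from two. In \cite{MMS} this is taken from the Poincar\'e map constructed by Mayer and Str\"omberg \cite{MS08}. Str\"omberg's derivation \cite{St08} also invokes that construction, together with the description of $G_q$-equivalent points by the tails of their expansions. This description is due to Hurwitz for $q=3$, and Mayer and M\"uhlenbruch \cite{MM09} proved it for all $q$ by a case analysis of rewriting rules. M\"oller and Pohl \cite{MP13} obtained a determinant formula without denominator, but for a different operator, which comes from another cross-section.

We prove the counting statement directly. To a periodic orbit of $f$ we attach a function on the real line, supported on the points which eventually enter that orbit. By construction it transforms correctly under the generators of $G_q$, except possibly on two intervals. The group relations show that it suffices to check one further point. The resulting invariance of the function gives at the same time the uniqueness of the orbit and the equality of lengths. The one further point accounts for $\cK_s$. The discs on which $\cL_s$ acts, constructed in \cite{MMS} through five lemmas, are obtained here from a bound on a derivative. Apart from the standard facts (F1)--(F3) and (N1)--(N2) stated below, the paper is self-contained.

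Several ingredients have earlier sources. Testing orbit equivalence on generators by going around a relation goes back to Bowen and Series \cite[Lemma~2.4]{BS79}; compare the cycle property of Katok and Ugarcovici \cite{KU10}. Lemma~\ref{key} follows the support of a cocycle in the way that Knopp \cite{Kn81} and Culp-Ressler \cite{CR01} follow the poles of a rational period function. The auxiliary map $\psi$ is the slow map of \cite{MP13}. Lemma~\ref{lagrange} is a known form of Lagrange's theorem, and its proof is essentially that of Lukyanenko and Vandehey \cite{LV26}. The functional analysis is that of Ruelle \cite{Ru76} and Mayer \cite{Ma80,Ma90}. The partition, the operators and their symmetry are those of \cite{MMS}. What appears to be new is the proof of Proposition~\ref{count} by means of Lemma~\ref{key}.

The paper is arranged as follows. Section~\ref{background} introduces the groups, the map $f$, its Markov partition and the exceptional orbit. Section~\ref{flow} proves the counting statement. Section~\ref{operator} treats $\cL_s$ and its reduced forms $\cL_{s,\pm}$. In Section~\ref{zeta} we define $\cK_s$, compute the determinants and obtain \eqref{formula} as Theorem~\ref{main}.

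\section{Background}\label{background}

\subsection{The Hecke triangle groups}
Fix $q\ge3$ and put $\lambda=2\cos\frac\pi q\in[1,2)$. The group $G=G_q\subset\PSL$ is generated by $Sx=-1/x$ and $Tx=x+\lambda$. We write
\[
U=TS\qquad\text{and}\qquad \vartheta_n=ST^n\colon x\mapsto\frac{-1}{x+n\lambda}.
\]
Define integers $h,d,\kappa$ by
\[
\begin{array}{llll}
q=2h+2,& d=1,& \kappa=h&\text{for even $q$,}\\
q=2h+3,& d=2,& \kappa=2h+1&\text{for odd $q$.}
\end{array}
\]
We use the following classical facts, see \cite{Be83,He83}.
\begin{itemize}
\item[(F1)] The group $G$ is discrete and cofinite.
\item[(F2)] The stabilizer in $G$ of a hyperbolic fixed point is infinite cyclic, with a hyperbolic generator.
\item[(F3)] The orbits $\gamma$ in \eqref{selberg} correspond bijectively to the conjugacy classes of primitive hyperbolic elements $g\in G$, and $l(\gamma)=-\ln g'(x)$ at the attracting fixed point $x$ of $g$. The product \eqref{selberg} converges absolutely for $\re s>1$.
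\end{itemize}
By (F2), each hyperbolic fixed point is the attracting fixed point of exactly one primitive element. We may therefore index \eqref{selberg} by the $G$-orbits $\Omega$ of hyperbolic fixed points. The period $l(\Omega)>0$ is then characterized by
\begin{equation}\label{length}
\{\ln g'(x): g\in G,\ gx=x\}=l(\Omega)\,\IZ,\qquad x\in\Omega.
\end{equation}

Let $X=\IR\setminus G\infty$. This set is $G$-invariant, and by (F2) it contains all hyperbolic fixed points. Also $X=-X$, since conjugation by $x\mapsto-x$ fixes $S$ and inverts $T$.

We will compute in a coordinate in which $U$ is a rotation. The function
\[
v(t)=\frac{\sin\frac{(t-1)\pi}{q}}{\sin\frac{t\pi}{q}}
=\cos\frac\pi q-\sin\frac\pi q\,\cot\frac{t\pi}q
\]
has period $q$ and increases from $-\infty$ to $\infty$ on $(0,q)$. It takes the values
\[
\begin{array}{c|cccccc}
t&0&1/2&1&q/2&(q+1)/2&q/2+1\\ \hline
v(t)&\infty&-1&0&\lambda/2&1&2/\lambda
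\end{array}
\]
The two expressions for $v$ give $v(1-t)=1/v(t)$ and $v(-t)=\lambda-v(t)$, and hence
\begin{equation}\label{rotation}
Uv(t)=v(t-1),\qquad \vartheta_1\bigl(-v(t)\bigr)=-v(t+1).
\end{equation}
In particular $U^q=1$. Moreover $v(t)\notin X$ whenever $t\in\frac1d\IZ$. For integers $t$ this follows from $v(0)=\infty$, and for odd $q$ one uses in addition $v(\frac12)=Sv(\frac{q+1}2)$.

\subsection{The interval map $f$ and its Markov partition}
Let $I=[-\frac\lambda2,\frac\lambda2]$. For $x\in I\setminus\{0\}$ let $f(x)$ be the point of $I$ congruent to $Sx$ modulo $\lambda$. Ties occur only for $x\notin X$ and may be broken arbitrarily. The restriction of $f$ to $I\cap X$ is an odd map of this set into itself. Its inverse branches are restrictions of the $\vartheta_n$, and
\[
f'(x)=x^{-2}\ge 4/\lambda^2>1.
\]

Put $\phi_i=-v(\frac q2-\frac id)$ for $0\le i\le\kappa$. These points lie outside $X$, and
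\[
-\tfrac\lambda2=\phi_0<\phi_1<\dots<\phi_\kappa=0.
\]
By \eqref{rotation} we have $S\phi_i=\phi_{i+d}+\lambda$ for $i\le\kappa-d$. For odd $q$ we also have $\phi_1=-U(1)=1-\lambda$ and $S\phi_{\kappa-1}=\lambda+1=\phi_1+2\lambda$. So the $\phi_i$ form the $f$-orbit of $-\frac\lambda2$, which ends at $0$. The intervals
\[
\Phi_i=[\phi_{i-1},\phi_i],\qquad \Phi_{-i}=-\Phi_i,\qquad 1\le i\le\kappa,
\]
partition $I$. For $i,j\in\{\pm1,\dots,\pm\kappa\}$ let
\[
\cN_{i,j}=\{n\in\IZ:\vartheta_n\Phi_i\subset\Phi_j\}.
\]
None of these sets contains $0$, because $SI$ is disjoint from $I$.

\begin{lemma}\label{markov}
If $x\in\Phi_i\cap X$ and $\vartheta_nx\in\Phi_j$, then $n\in\cN_{i,j}$.
\end{lemma}

\begin{proof}
Let $E=\{\pm\phi_0,\dots,\pm\phi_\kappa\}$. We have just seen that $\vartheta_n^{-1}E$ lies in $(E+\lambda\IZ)\cup\{\infty\}$, so it misses the interior $\Phi_i^\circ$. The connected set $\vartheta_n\Phi_i^\circ$ thus avoids $E$ and meets $\Phi_j$. Hence it lies in $\Phi_j$.
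\end{proof}

\subsection{The exceptional orbit}
The points outside $I\cup SI$ form the two intervals $H$ and $-H=SH$, where
\[
H=\Bigl(\frac\lambda2,\frac2\lambda\Bigr).
\]
In the coordinate $t$, the negative axis is $(0,1)$ and $H$ is $(\frac q2,\frac q2+1)$. Both have length one. Therefore
\begin{equation}\label{oneeach}
\begin{gathered}
\text{each $U$-orbit in $X$ contains exactly one negative point}\\
\text{and exactly one point of $H$.}
\end{gathered}
\end{equation}
For positive $y\in X$ let $y^-$ be the negative point of its $U$-orbit, and put
\[
\psi(y)=Sy^->0.
\]
Thus $\psi(v(t))=Sv(\{t\})$, where $\{t\}$ is the fractional part. Replacing $t$ by $1-t$ shows that $\psi(1/y)=1/\psi(y)$. The inverse branches of $\psi$ are
\begin{equation}\label{branches}
A_j=U^jS=T\vartheta_1^{j-1},\qquad 1\le j\le q-1.
\end{equation}
The map $A_j$ is increasing on $[0,\infty]$ and sends $0$, $1$, $\infty$ to $v(q-j)$, $v(q-j+\frac12)$, $v(q-j+1)$.

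\begin{lemma}\label{survivor}
There is a point $R\in H\cap X$ such that the points of $H\cap X$ whose $\psi$-orbit stays in $H$ are precisely $R$ and $1/R$. It satisfies
\begin{align*}
&R=1=A_{h+1}R&&\text{for even $q$,}\\
&R<1,\quad A_{h+1}R=1/R,\quad A_{h+2}(1/R)=R&&\text{for odd $q$.}
\end{align*}
In both cases $\psi(1/R)=R$.
\end{lemma}

\begin{proof}
If $A\in G$ maps a closed arc $J$ into its interior, then $A$ has a fixed point inside $J$ and another outside. So $A$ is hyperbolic, and $\bigcap_{n\ge0}A^nJ$ consists of its attracting fixed point, which lies in $X$.

For even $q$, the branch $A=A_{h+1}$ maps $J=[0,\infty]$ onto $\overline H$ and fixes $1$. A point whose $\psi$-orbit stays in $H$ lies in every $A^nJ$, so it equals $1$.

For odd $q$ we have $1\notin X$ and
\[
A_{h+2}[1,\infty]=[\tfrac\lambda2,1],\qquad A_{h+1}[0,1]=[1,\tfrac2\lambda].
\]
A $\psi$-orbit in $H$ therefore alternates between these two intervals. The map $A=A_{h+2}A_{h+1}$ sends $J=[0,1]$ into $[\frac\lambda2,1)$. The points of the orbit below $1$ lie in every $A^nJ$, so they equal the attracting fixed point $R$ of $A$. Hence the points in question are exactly $R<1$ and $A_{h+1}R>1$. They are reciprocal, since $y\mapsto1/y$ preserves $H$ and commutes with $\psi$.
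\end{proof}

Let $1^k$ denote $k$ consecutive entries $1$, and put
\[
(n_1,\dots,n_\kappa)=
\begin{cases}
(1^{h-1},2)&\text{for even $q$,}\\
(3)&\text{for $q=3$,}\\
(1^h,2,1^{h-1},2)&\text{for odd $q\ge5$.}
\end{cases}
\]

\begin{lemma}\label{orbit}
There are points $z_1,\dots,z_\kappa\in X$, one in each of the intervals $\Phi_1,\dots,\Phi_\kappa$ in some order, such that $z_{i+1}=\vartheta_{n_i}z_i$ for all $i$ modulo $\kappa$. Each of $R$ and $1/R$ is congruent modulo $\lambda$ to one of them.
\end{lemma}

\begin{proof}
For even $q$ take $z_i=\vartheta_1^iR=-v(i+\frac12)$, $1\le i\le h$. Lemma~\ref{survivor} and \eqref{branches} give $z_h=R-\lambda$, and so $z_1=\vartheta_2z_h$.

For odd $q$ write $R=-v(\tau)$ with $\frac12<\tau<1$, and take
\begin{align*}
z_i&=\vartheta_1^i(1/R)=-v(i+1-\tau),&&1\le i\le h+1,\\
z_{h+1+i}&=\vartheta_1^iR=-v(i+\tau),&&1\le i\le h.
\end{align*}
Now Lemma~\ref{survivor} and \eqref{branches} give $z_{h+1}=R-\lambda$ and $\vartheta_1^hR=1/R-\lambda$. If $h\ge1$, it follows that $z_{h+2}=\vartheta_2z_{h+1}$ and $z_1=\vartheta_2z_\kappa$. If $h=0$, then $1/R=z_1+2\lambda$ and $z_1=\vartheta_3z_1$.

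In all cases the arguments of $v$ lie one in each of the $\kappa$ consecutive subintervals of $[1,\frac q2]$ of length $\frac1d$. These correspond to $\Phi_\kappa,\dots,\Phi_1$.
\end{proof}

Thus $\cO_+=\{z_1,\dots,z_\kappa\}$ and $\cO_-=-\cO_+$ are periodic orbits of $f$. They are distinct, since their points have opposite signs. The point $R-\lambda\in\cO_+$ is the attracting fixed point of $\vartheta_{n_1}\cdots\vartheta_{n_\kappa}$, so it is the point called $r_q$ in \cite{MMS}. We record that
\begin{equation}\label{ends}
R\in\cO_++\lambda\IZ\qquad\text{and}\qquad SR\in\cO_-+\lambda\IZ.
\end{equation}

\section{Periodic orbits of $f$ and of the geodesic flow}\label{flow}

For a periodic orbit $\cO$ of $f$ with prime period $p$, put $r_\cO=\ln(f^p)'(x)>0$, where $x\in\cO$. The branch of $f^p$ at $x$ is an element of $G$ which fixes $x$ with derivative $e^{r_\cO}$. So $\cO$ lies in a $G$-orbit $\Omega$ of hyperbolic fixed points, and by \eqref{length}
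\begin{equation}\label{multiple}
r_\cO\in l(\Omega)\,\IZ.
\end{equation}
Since $f$ is odd, $r_{\cO_+}=r_{\cO_-}$.

\subsection{Existence of periodic orbits}

\begin{lemma}\label{lagrange}
Every $G$-orbit $\Omega$ of hyperbolic fixed points contains a periodic orbit of $f$.
\end{lemma}

\begin{proof}
Choose $x\in\Omega\cap I$ and a hyperbolic $g\in G$ with attracting fixed point $x$. Let $y$ be its repelling fixed point. Let $g_n\in G$ be the branch of $f^n$ at $x$, and put $x_n=g_nx$ and $y_n=g_ny$. Then
\[
|x_{n+1}-y_{n+1}|=\frac{|x_n-y_n|}{|x_n|\,|y_n|}.
\]
If $|y_n|\le1$ for all large $n$, these distances would remain below $2$ while growing by a factor of at least $2/\lambda>1$ at each step. Hence $|y_n|>1$ for infinitely many $n$.

For these $n$, the elements $g_ngg_n^{-1}$ have a common multiplier, and their two fixed points lie in the disjoint compact sets $I$ and $\{|y|\ge1\}\cup\{\infty\}$. So they lie in a compact subset of $\PSL$. By (F1) two of them coincide. Then $x_m=x_n$ for some $m<n$.
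\end{proof}

\subsection{Uniqueness and lengths}
For $\sigma\in\IC$, the group $G$ acts from the right on functions $b\colon X\to\IC$ by
\[
(b|g)(x)=g'(x)^\sigma\,b(gx).
\]
No regularity of $b$ is assumed.

\begin{lemma}\label{key}
Suppose that $b|T=b$ on $X$, and that $b|S=b$ on $I\cap X$ and at the point $R$. Then $b|g=b$ on $X$ for all $g\in G$.
\end{lemma}

\begin{proof}
Put $c=b-b|S=b-b|U$. We must show that $\Sigma=\{x\in X:c(x)\neq0\}$ is empty. The relations $S^2=U^q=1$ give
\[
c+c|S=0,\qquad c+c|U+\dots+c|U^{q-1}=0.
\]
By the first equation $S\Sigma=\Sigma$. Since $\Sigma$ misses $I$, it lies in $H\cup SH$. If it is not empty, it therefore contains a point $y\in H$.

By the second equation, the $U$-orbit of $y$ contains another point of $\Sigma$. By \eqref{oneeach} this point is not in $H$, so it is negative and equals $y^-$. Then $\psi(y)=Sy^-$ is a positive point of $\Sigma$. Repeating the argument, we see that the whole $\psi$-orbit of $y$ lies in $\Sigma\cap H$. By Lemma~\ref{survivor} this orbit contains $R$, which contradicts $c(R)=0$.
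\end{proof}

\begin{proposition}\label{count}
Every $G$-orbit $\Omega$ of hyperbolic fixed points contains exactly one periodic orbit of $f$, except for $GR$, which contains exactly the two orbits $\cO_+$ and $\cO_-$. In all cases $r_\cO=l(\Omega)$ for $\cO\subset\Omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lagrange} there is a periodic orbit $\cO\subset\Omega$. Fix $x_0\in\cO$ and take the weight $\sigma=2\pi i/r_\cO$. For $x\in I\cap X$ define
\[
b_\cO(x)=
\begin{cases}
(f^n)'(x)^\sigma&\text{if $f^n(x)=x_0$ for some $n\ge0$,}\\
0&\text{otherwise.}
\end{cases}
\]
The choice of $n$ does not matter, since a further turn around $\cO$ contributes the factor $e^{\sigma r_\cO}=1$. Extend $b_\cO$ to $X$ with period $\lambda$. Then $b_\cO|T=b_\cO$, and the chain rule gives
\[
b_\cO(x)=f'(x)^\sigma\, b_\cO(f(x))=(b_\cO|S)(x),\qquad x\in I\cap X.
\]
The function $b_\cO$ has no zero on $\cO$ and vanishes on every other periodic orbit.

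If $\cO\ne\cO_\pm$, then $b_\cO(R)=b_\cO(SR)=0$ by \eqref{ends}, and we put $b=b_\cO$.

If $\cO=\cO_\pm$, then by \eqref{ends} the orbit $\Omega=GR$ contains both $\cO_+$ and $\cO_-$, and they have the same weight $\sigma$. Of the two points $R$ and $SR$, the function $b_{\cO_+}$ is non-zero exactly at $R$, and $b_{\cO_-}$ exactly at $SR$. So there is an $\alpha\ne0$ for which $b=b_{\cO_+}+\alpha\, b_{\cO_-}$ satisfies $(b|S)(R)=b(R)$.

In both cases Lemma~\ref{key} applies and gives
\[
g'(x_0)^\sigma\,b(gx_0)=b(x_0)\ne0\qquad\text{for all $g\in G$.}
\]
Thus $b$ has no zero on $\Omega$, and so $\Omega$ contains no further periodic orbit. Taking $g$ in the stabilizer of $x_0$, we also find $e^{\sigma l(\Omega)}=1$. This means that $l(\Omega)\in r_\cO\IZ$, and together with \eqref{multiple} it gives $r_\cO=l(\Omega)$.
\end{proof}

\section{The transfer operator for the map $f$}\label{operator}

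\subsection{Definition and nuclearity}
Call open discs $D_i\subset\IC$, $i=\pm1,\dots,\pm\kappa$, \emph{admissible} if they have real centres and
\[
\Phi_i\subset D_i=-D_{-i},\qquad \vartheta_n(\overline{D}_i)\subset D_j\quad\text{for all $n\in\cN_{i,j}$.}
\]
These are the properties required of the discs in \cite{MMS}.

\begin{lemma}\label{discs}
Admissible discs exist.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<2/\lambda-1$, and let $D_i$ have the open $\varepsilon$-neighbourhood of $\Phi_i$ in $\IR$ as a diameter. If $n\in\cN_{i,j}$, then $|x+n\lambda|\ge2/\lambda$ on $\Phi_i$. Hence $0<\vartheta_n'<1$ on $\overline D_i\cap\IR$, and $\vartheta_n$ maps this interval into $D_j\cap\IR$. Being a real M\"obius transformation, it then maps $\overline D_i$ into $D_j$.
\end{proof}

From now on we fix arbitrary admissible discs. Let $B(D)$ be the Banach space of functions holomorphic on $D$ and continuous on $\overline D$, with the supremum norm, and let $B=\bigoplus_iB(D_i)$. For $n\in\cN_{i,j}$ define $\cL_{n,s}\colon B(D_j)\to B(D_i)$ by
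\[
\cL_{n,s}u(z)=\vartheta_n'(z)^s\,u(\vartheta_nz),\qquad
\vartheta_n'(z)^s=\bigl(|n|\lambda+\sgn(n)z\bigr)^{-2s}.
\]
The expression in brackets is positive on $\Phi_i$ and has no zero on $\overline D_i$. So it has positive real part on $\overline D_i$, and we take the principal power. The transfer operator of $f$ is
\begin{equation}\label{L}
(\cL_s\underline u)_i=\sum_j\sum_{n\in\cN_{i,j}}\cL_{n,s}u_j,\qquad \underline u=(u_j)\in B.
\end{equation}

We need two standard results, the first from \cite{Gr56} and the second from \cite{Ru76,Ma80}.
\begin{itemize}
\item[(N1)] Consider the nuclear operators $L$ on a finite direct sum of spaces $B(D)$, with the nuclear norm. (These spaces have the approximation property.) The trace is a continuous linear function of $L$, and $\det(1-L)$ is an entire function of $L$. The determinant is multiplicative under products and direct sums, and for small $|w|$
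\[
\det(1-wL)=\exp\Bigl(-\sum_{m=1}^\infty\frac{w^m}m\tr L^m\Bigr).
\]
If $F$ has finite rank $k$, then $\det(1-L-wF)$ is a polynomial in $w$ of degree at most $k$.
\item[(N2)] If $\varphi,\vartheta\in B(D)$ and $\vartheta(\overline D)\subset D$, then $\vartheta$ has a unique fixed point $x\in D$. The operator $u\mapsto\varphi\cdot(u\circ\vartheta)$ on $B(D)$ is nuclear, with trace $\varphi(x)/(1-\vartheta'(x))$.
\end{itemize}

\begin{proposition}\label{nuclear}
For $\re s>\frac12$ the series \eqref{L} converges in the nuclear norm. It extends to a meromorphic family on $\IC$ of nuclear operators of order zero, with at most simple poles at $s=\frac{1-k}2$, $k=0,1,\dots$, and with residues of finite rank.
\end{proposition}

\begin{proof}
Fix $i$ and $j$, and let $D_j$ have centre $a$ and radius $\rho$. As $|n|\to\infty$, the sets $\vartheta_n\overline D_i$ shrink to $0$. In particular $0\in\Phi_j\subset D_j$ if $\cN_{i,j}$ is infinite. So there is an $\eta<1$ with $|\vartheta_n-a|\le\eta\rho$ on $\overline D_i$ for all $n\in\cN_{i,j}$. Taylor expansion at $a$ gives
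\[
\cL_{n,s}u=\sum_{k=0}^\infty\frac{\rho^ku^{(k)}(a)}{k!}\,(\vartheta_n')^s\Bigl(\frac{\vartheta_n-a}\rho\Bigr)^k.
\]
By Cauchy's estimate, the $k$-th term is an operator of rank one and of norm $O(\eta^k|n|^{-2\re s})$, locally uniformly in $s$. Thus each $\cL_{n,s}$ is an entire family of nuclear operators of order zero. For $\re s>\frac12$ we can sum over $n$, and the $k$-th term then has rank at most one and norm $O(\eta^k)$. This proves the claims in that half-plane.

Apart from finitely many terms $\cL_{n,s}$, the entries of $\cL_s$ are tails
\[
\cT_s=\sum_{n\ge N}\cL_{\pm n,s}\colon B(D_{\pm\kappa})\to B(D_i).
\]
The operator $Qu(z)=(u(z)-u(0))/z$ is bounded on $B(D_{\pm\kappa})$, and
\[
\cT_su(z)=u(0)\,\lambda^{-2s}\,\zeta\Bigl(2s,N\pm\frac z\lambda\Bigr)\mp\bigl(\cT_{s+1/2}\,Qu\bigr)(z),
\]
where $\zeta$ is the Hurwitz zeta function. The first term has rank at most one and is holomorphic in $s$ except for a simple pole at $\frac12$. Each use of this identity moves the domain of $\cT_s$ by $\frac12$ to the left, which gives the stated continuation.
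\end{proof}

By (N1), it follows that $\det(1-\cL_s)$ is meromorphic on $\IC$.

\subsection{Reduced transfer operators}
We have $\vartheta_{-n}(-z)=-\vartheta_n(z)$ and $\cN_{-i,-j}=-\cN_{i,j}$. Hence the involution $(P\underline u)_i(z)=u_{-i}(-z)$ of $B$ commutes with $\cL_s$ for $\re s>\frac12$, and by continuation for all $s$. Identify each eigenspace $\ker(P\mp1)$ with $B_\kappa=\bigoplus_{i=1}^\kappa B(D_i)$ by keeping the components of positive index. The restrictions of $\cL_s$ become the \emph{reduced operators} $\cL_{s,\pm}$ on $B_\kappa$. They are given by \eqref{L} for $i>0$, with $u_{-j}(z)=\pm u_j(-z)$. By (N1),
\begin{equation}\label{split}
\det(1-\cL_s)=\det\bigl[(1-\cL_{s,+})(1-\cL_{s,-})\bigr].
\end{equation}

\begin{remark}
The proof does not need the sets $\cN_{i,j}$ explicitly, but they are easily listed. Let $i>0$. By \eqref{rotation}, the branch $n=1$ occurs only for $i>d$, and then $1\in\cN_{i,i-d}$. For $n\ne0,1$, compare $|x+n\lambda|$ on $\Phi_i$ with $1/|\phi_{\kappa-1}|=\lambda+d-1$ and, for odd $q\ge5$, with $1/|\phi_{\kappa-2}|=\lambda$. One finds $n\in\cN_{i,\sgn(n)\kappa}$, with two exceptions when $q$ is odd: $-1\in\cN_{i,-(\kappa-1)}$ and $2\in\cN_{1,\kappa-1}$. For $q=3$ these two branches are absent. Inserting this list into \eqref{L} gives the formulas for $\cL_s$ and $\cL_{s,\pm}$ displayed in \cite{MMS}.
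\end{remark}

\section{The Selberg zeta function}\label{zeta}

\subsection{The transfer operator $\cK_s$}
Let $\Delta_i$ be the disc $D_j$ for which $z_i\in\Phi_j$. By Lemma~\ref{orbit}, the discs $\Delta_1,\dots,\Delta_\kappa$ are a renumbering of $D_1,\dots,D_\kappa$. By Lemma~\ref{markov}, $\vartheta_{n_i}(\overline\Delta_i)\subset\Delta_{i+1}$. On $B_\kappa\cong\bigoplus_iB(\Delta_i)$ we can therefore define
\begin{equation}\label{K}
(\cK_s\underline u)_i=\cL_{n_i,s}\,u_{i+1},\qquad i\bmod\kappa.
\end{equation}
Thus $\cK_s$ consists of those $\kappa$ terms of \eqref{L} which follow the orbit $\cO_+$. It is an entire family of nuclear operators.

\begin{remark}
Formula \eqref{K} is the definition given in \cite{MMS}, with two points made explicit. First, the discs have to be numbered along the orbit for the compositions to be defined. Second, for $q=3$ the operator is $\cL_{3,s}$, in agreement with \cite{BM09}. It is not obtained by putting $h=0$ in the formula for odd $q\ge5$.
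\end{remark}

\subsection{The Fredholm determinants}

\begin{lemma}\label{euler}
For $\re s>1$,
\[
\det(1-\cL_s)=\prod_\cO\prod_{k=0}^\infty\bigl(1-e^{-(s+k)r_\cO}\bigr),\qquad
\det(1-\cK_s)=\prod_{k=0}^\infty\bigl(1-e^{-(s+k)r_{\cO_+}}\bigr),
\]
where $\cO$ runs through the periodic orbits of $f$.
\end{lemma}

\begin{proof}
The diagonal entries of $\cL_s^m$ are sums, convergent in the nuclear norm, over closed paths
\[
i_0,i_1,\dots,i_m=i_0\qquad\text{with labels}\quad a_k\in\cN_{i_{k-1},i_k}.
\]
Such a path contributes the operator $u\mapsto(\vartheta')^s\,(u\circ\vartheta)$ on $B(D_{i_0})$, where $\vartheta=\vartheta_{a_m}\cdots\vartheta_{a_1}$. The map $\vartheta$ sends $\Phi_{i_0}$ into itself with $0<\vartheta'<1$. It therefore has a fixed point $x\in\Phi_{i_0}$, which is hyperbolic and so lies in $X$. Then $f^m(x)=x$ and $\vartheta'(x)=1/(f^m)'(x)$.

Conversely, let $f^m(x)=x$. The points $x_k=f^{m-k}(x)$ lie in $X$. So each lies in a unique interval $\Phi_{i_k}$, and $x_k=\vartheta_{a_k}x_{k-1}$ for a unique $a_k$. By Lemma~\ref{markov} these data form a closed path, and it is the only one which yields $x$. Hence (N2) gives
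\[
\tr\cL_s^m=\sum_{f^m(x)=x}\frac{(f^m)'(x)^{-s}}{1-(f^m)'(x)^{-1}}
=\sum_{f^m(x)=x}\ \sum_{k=0}^\infty(f^m)'(x)^{-s-k}.
\]
An orbit $\cO$ of prime period $p=p(\cO)$ contributes $p\sum_ke^{-\nu(s+k)r_\cO}$ to this sum when $m=\nu p$, and nothing when $p\nmid m$. By (N1) we obtain, for small $|w|$,
\[
\det(1-w\cL_s)=\prod_\cO\prod_{k=0}^\infty\bigl(1-w^{p(\cO)}e^{-(s+k)r_\cO}\bigr).
\]
By Proposition~\ref{count} and (F3), the product converges absolutely and uniformly for $|w|\le1$. The identity therefore holds at $w=1$ as well.

The same computation applies to $\cK_s$, whose closed paths are those which run around $\cO_+$.
\end{proof}

We now obtain the theorem of Mayer, M\"uhlenbruch and Str\"omberg.

\begin{theorem}\label{main}
For every $q\ge3$ and every choice of admissible discs, the Selberg zeta function of $G_q$ extends meromorphically to $\IC$ and satisfies
\[
Z_S(s)=\frac{\det(1-\cL_s)}{\det(1-\cK_s)}
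=\frac{\det\bigl[(1-\cL_{s,+})(1-\cL_{s,-})\bigr]}{\det(1-\cK_s)}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{count}, the periodic orbits $\cO\ne\cO_+$ of $f$ correspond bijectively to the orbits $\gamma$ in \eqref{selberg}, with $r_\cO=l(\gamma)$. Lemma~\ref{euler} therefore gives the first equality for $\re s>1$. The numerator is meromorphic on $\IC$, and the denominator is entire and does not vanish for $\re s>1$. So the quotient is the meromorphic continuation of $Z_S$. The second equality is \eqref{split}.
\end{proof}

\end{document}
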